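\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dott}{\,\cdot\,}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hunter--Saxton Equation with Linear Noise]
{The Hunter--Saxton Equation with Linear Noise:\\ A Short Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Holden, Karlsen and Pang that the Hunter--Saxton equation with linear transport noise has global conservative and dissipative weak solutions for all data in $L^1\cap L^2$. Both solutions turn out to be deterministic functions, read in a random affine frame and on a random clock. Wave-breaking can therefore be handled by one change of variables before any probability enters. The equation and its energy balance then follow from the finite-dimensional It\^o formula.
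\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the Hunter--Saxton equation \cite{HS} driven by transport noise,
\begin{equation}\label{eq:sHS}
\begin{aligned}
\pd_t q+\pd_x(uq)+\pd_x(\sigma q)\circ\dot W&=\tfrac12q^2,\\
\pd_xu&=q,
\end{aligned}
\end{equation}
for $t\ge0$ and $x\in\R$, with initial value $q_0\in L^1(\R)\cap L^2(\R)$. The noise is of Stratonovich type, and $W$ is a standard Brownian motion on a given stochastic basis $(\Omega,\mathscr F,\{\mathscr F_t\}_{t\ge0},\mathbb P)$. Throughout, $\sigma''=0$, that is,
\[
\sigma(x)=ax+b,\qquad a,b\in\R .
\]

Holden, Karlsen and Pang \cite[Theorem 2.8]{HKP} proved that \eqref{eq:sHS} has global conservative and dissipative weak solutions. Our aim is a short proof of this result, which is restated as Theorem \ref{thm:main}. Their proof, the only one we know of, works with stochastic characteristics. Along each characteristic, $q$ solves a stochastic differential equation that may blow up, at a random time depending on the starting point. The characteristics are continued through these times, the random flow is inverted, and the resulting ``solutions-along-characteristics'' are converted into weak solutions.

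We separate the noise from the blow-up instead. The flow of the vector field $\sigma$ is
\begin{equation}\label{eq:flow}
\Phi(w,y)=e^{aw}y+b\int_0^we^{ar}\,\d r,\qquad
\pd_w\Phi=\sigma(\Phi),\qquad \pd_y\Phi=e^{aw},
\end{equation}
and $\Phi(-w,\dott)$ is the inverse of $\Phi(w,\dott)$. So the noise alone translates space and dilates it by the factor $e^{aW(t)}$. The deterministic equation is invariant under translations, and under dilations of space and time by a common factor. This suggests the clock
\begin{equation}\label{eq:clock}
\theta(t)=\int_0^tZ(s)\,\d s,\qquad Z(t)=e^{-aW(t)},
\end{equation}
and the formula
\begin{equation}\label{eq:ansatz}
u(t,x)=v\big(\theta(t),\Phi(-W(t),x)\big),\qquad
q(t,x)=Z(t)\,p\big(\theta(t),\Phi(-W(t),x)\big),
\end{equation}
where $(v,p)$ solves the equation without noise. We construct $(v,p)$ and verify \eqref{eq:ansatz} against test functions. No stochastic differential equation has to be solved, no stopping time appears, and the only random map to be inverted is affine.

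The ingredients have precedents. Removing Stratonovich noise by its flow is the method of Doss \cite{Doss} and Sussmann \cite{Sus}. It is applied in \cite{ABD} to the stochastic Camassa--Holm equation, where it produces an equation with random coefficients. Lototsky \cite{Lot} uses a random clock to reduce nonlinear equations with multiplicative noise to deterministic ones. For $a=0$, formula \eqref{eq:ansatz} is a translation, and is pointed out in \cite[Remark 3.3]{HKP}. The process $\theta$ determines the first crossing of characteristics for Burgers' equation with linear noise \cite{ABT}, and it appears throughout the explicit formulas of \cite{HKP}. Indeed, the solutions we obtain are those of \cite{HKP}. Our contribution is the representation \eqref{eq:ansatz} for $a\neq0$, valid through and beyond blow-up, and the proof built on it.

The rest of this section recalls the deterministic background. Section \ref{sec:def} contains the definitions and the theorem. The whole proof is in Sections \ref{sec:det} and \ref{sec:exist}. Section \ref{sec:rem} adds three remarks that the proof does not use.

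\subsection{The deterministic background}

Let $\sigma=0$, and write $\tau$ for time. For smooth solutions, the characteristic $Y(\tau,\xi)$ issuing from $\xi$ satisfies
\[
\pd_\xi Y=h^2,\qquad q(\tau,Y)=\frac{q_0(\xi)}{h},\qquad h=1+\tfrac12\tau q_0(\xi).
\]
Blow-up, or \emph{wave-breaking}, occurs when $h$ reaches zero. Letting $h$ pass through zero gives the conservative solution, and holding it at zero gives the dissipative one.

These two classes of solutions go back to Hunter and Zheng \cite{HZ}. Explicit formulas for general data are given in \cite[Section 2]{BC} in the dissipative case and in \cite{BZZ,BHR,GLW} in the conservative case. That energy concentrates at only countably many times is shown in \cite{GLW}. The use of $\sqrt{\pd_\xi Y}$ as the unknown is familiar from the geometric theory \cite{Len,BBM}. Thus the facts in Section \ref{sec:det} are known. We prove them there, so that no result on the Hunter--Saxton equation is assumed.

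\section{Solutions and the Main Theorem}\label{sec:def}

The following notions are those of \cite[Definitions 2.1, 2.3 and 2.6]{HKP}.

\begin{definition}[Weak solution]\label{def:weak}
A pair $(u,q)$ of adapted processes is a weak solution of \eqref{eq:sHS} with initial value $q_0$ if, for every $T>0$, the following hold.
\begin{itemize}
\item[(i)] $u\in L^2(\Omega\times[0,T];\dot H^1(\R))$ and $q=\pd_xu\in L^2(\Omega\times[0,T]\times\R)$.
\item[(ii)] Almost surely, $u$ is absolutely continuous in $x$ and tends to $0$ as $x\to-\infty$, and
\begin{align*}
u&\in C([0,T]\times\R)\cap L^\infty([0,T];\dot H^1(\R)),\\
q&\in C([0,T];H^{-1}_\loc(\R))\cap L^\infty([0,T];L^2(\R)).
\end{align*}
\item[(iii)] For every $\varphi\in C_c^\infty(\R)$ and $t\in[0,T]$, almost surely,
\begin{equation}\label{eq:weak}
\int\varphi\,\big(q(t)-q_0\big)\,\d x
=\int_0^t\!\!\int\big(\varphi'uq+\tfrac12\varphi q^2\big)\,\d x\,\d s
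+\int_0^t\!\!\int\sigma\varphi'q\,\d x\circ\d W.
\end{equation}
\end{itemize}
\end{definition}

\begin{definition}[Conservative solution]\label{def:cons}
A weak solution is conservative if, almost surely, the It\^o equation
\begin{multline}\label{eq:cons}
\pd_tq^2+\pd_x\Big(\big(u-\tfrac14\pd_x\sigma^2\big)q^2\Big)
+\big(\pd_x(\sigma q^2)+\sigma'q^2\big)\dot W-\tfrac12\pd_x^2(\sigma^2q^2)\\
=q^2\Big((\sigma')^2-\tfrac14\pd_x^2\sigma^2\Big)
\end{multline}
holds in distributions on $[0,\infty)\times\R$.
\end{definition}

\begin{remark}[The tested energy balance]\label{rem:tested}
Put $L\varphi=\sigma\pd_x\varphi-a\varphi$, so that $L^2\varphi=\sigma^2\pd_x^2\varphi-a\sigma\pd_x\varphi+a^2\varphi$. Since $\frac14\pd_x\sigma^2=\frac12a\sigma$ and $\frac14\pd_x^2\sigma^2=\frac12a^2$, equation \eqref{eq:cons} with initial value $q_0^2$ says that
\begin{multline}\label{eq:tested}
\mathcal E(\varphi):=\int\varphi(0,\dott)\,q_0^2\,\d x
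+\int_0^\infty\!\!\int\big(\pd_t\varphi+u\,\pd_x\varphi+\tfrac12L^2\varphi\big)q^2\,\d x\,\d t\\
+\int_0^\infty\!\!\int(L\varphi)\,q^2\,\d x\,\d W
\end{multline}
vanishes for $\varphi\in C_c^\infty([0,\infty)\times\R)$. It is enough to prove this almost surely for each $\varphi$. Indeed, the first two terms define a distribution path by path. The identity therefore provides a distribution-valued version of the It\^o integral, and for this version it holds for all $\varphi$ simultaneously.
\end{remark}

\begin{definition}[Dissipative solution]\label{def:diss}
A weak solution is dissipative if, almost surely, $q$ is bounded above on each compact subset of $(0,\infty)\times\R$. The bound may depend on the set and on $\omega$.
\end{definition}

The result to be proved is the following.

\begin{theorem}[Holden--Karlsen--Pang]\label{thm:main}
Let $\sigma''=0$ and $q_0\in L^1(\R)\cap L^2(\R)$. Then, on the given stochastic basis, \eqref{eq:sHS} has a conservative weak solution and a dissipative weak solution.
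\end{theorem}

\section{The Lagrangian Construction without Noise}\label{sec:det}

Fix a real-valued Borel representative of $q_0$. We construct both solutions at once. They differ only in the choice of two functions of $(\tau,\xi)\in[0,\infty)\times\R$:
\begin{align*}
&\text{(C)}& h&=1+\tfrac12\tau q_0(\xi), & \chi&=1;\\
&\text{(D)}& h&=\max\big\{1+\tfrac12\tau q_0(\xi),\,0\big\}, & \chi&=\one_{\{h>0\}}.
\end{align*}
In both cases $h$ is Lipschitz in $\tau$ with constant $\frac12|q_0|$. Writing $\pd_\tau^+$ for the right derivative, we have
\begin{equation}\label{eq:h}
\pd_\tau^+h=\tfrac12q_0\chi,\qquad \pd_\tau(h^2)=q_0h,\qquad
|q_0h|\le|q_0|+\tfrac12\tau q_0^2 .
\end{equation}
Set
\begin{equation}\label{eq:VY}
V(\tau,\xi)=\int_{-\infty}^\xi q_0(\eta)h(\tau,\eta)\,\d\eta,\qquad
Y(\tau,\xi)=\xi+\int_0^\tau V(r,\xi)\,\d r .
\end{equation}
The bound in \eqref{eq:h} is integrable in $\xi$. Hence $V$ and $Y$ are continuous, and $V$ is bounded for bounded $\tau$.

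\begin{lemma}[Return to Eulerian variables]\label{lem:det}
There is a Borel function $p$ on $[0,\infty)\times\R$, with $p(0,\dott)=q_0$ and $p(\tau,\dott)\in L^1(\R)\cap L^2(\R)$ for all $\tau$, that has the following properties.
\begin{itemize}
\item[(i)] For every $\tau$ and every bounded Borel function $f$,
\begin{equation}\label{eq:push}
\int fp\,\d y=\int f(Y)\,q_0h\,\d\xi,\qquad
\int fp^2\,\d y=\int f(Y)\,q_0^2\,\one_{\{h\ne0\}}\,\d\xi .
\end{equation}
\item[(ii)] For $\tau$ outside a countable set $N$, one may replace $\one_{\{h\neq0\}}$ by $\chi$ in \eqref{eq:push}.
\item[(iii)] The function $v(\tau,y)=\int_{-\infty}^yp(\tau,z)\,\d z$ is jointly continuous, and $v(\tau,Y)=V$.
\item[(iv)] In case {\rm(D)}, $p(\tau,y)\le2/\tau$ for all $\tau>0$ and $y\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:h} and Fubini's theorem, $Y=\xi+\int_{-\infty}^\xi(h^2-1)\,\d\eta$. So $Y(\tau,\dott)$ is a primitive of $h^2$. It is non-decreasing, and it is onto because $Y-\xi$ is bounded. Consequently
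\begin{equation}\label{eq:cov}
\int g\,\d y=\int g(Y)\,h^2\,\d\xi
\end{equation}
when $g$ is the indicator of a compact interval, and hence for every Borel function $g$ that is non-negative or integrable.

Let $\Xi(\tau,y)=\min\{\xi:Y(\tau,\xi)\ge y\}$. This is a Borel function, since $\Xi(\tau,y)\le\xi$ exactly when $y\le Y(\tau,\xi)$. Define
\[
p(\tau,y)=\frac{q_0}{h}\big(\tau,\Xi(\tau,y)\big),
\]
where the quotient is read as $0$ if $h=0$. Clearly $p(0,\dott)=q_0$.

(i) Fix $\tau$. We have $\Xi(\tau,Y(\tau,\xi))=\xi$ outside the countably many intervals on which $Y(\tau,\dott)$ is constant, and $h=0$ a.e.\ on those intervals. Therefore, for a.e.\ $\xi$,
\[
p(\tau,Y)\,h^2=q_0h,\qquad p(\tau,Y)^2\,h^2=q_0^2\,\one_{\{h\neq0\}}.
\]
By \eqref{eq:cov}, $p(\tau,\dott)\in L^1(\R)\cap L^2(\R)$ and \eqref{eq:push} holds.

(ii) In case (D) take $N=\emptyset$. In case (C) the sets $\{h(\tau,\dott)=0\}=\{\tau q_0=-2\}$ are disjoint for distinct $\tau$, so at most countably many of them have positive measure.

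(iii) Take $f=\one_{(-\infty,Y(\tau,\xi)]}$ in \eqref{eq:push}. Since $h=0$ a.e.\ on each level set of $Y(\tau,\dott)$, this gives $v(\tau,Y(\tau,\xi))=V(\tau,\xi)$. Now, given $(\tau,y)$, choose $\xi$ with $y=Y(\tau,\xi)$. By \eqref{eq:push}, $\|p(\tau',\dott)\|_{L^2}\le\|q_0\|_{L^2}$ for all $\tau'$, so the Cauchy--Schwarz inequality yields
\[
|v(\tau',y')-v(\tau,y)|\le\|q_0\|_{L^2}\,|y'-Y(\tau',\xi)|^{1/2}+|V(\tau',\xi)-V(\tau,\xi)|.
\]
The right-hand side tends to $0$ as $(\tau',y')\to(\tau,y)$.

(iv) Where $h>0$ we have $\frac12\tau q_0/h=1-1/h<1$. Elsewhere the quotient is $0$.
\end{proof}

\section{Existence of Conservative and Dissipative Solutions}\label{sec:exist}

We use two textbook facts \cite[Chapter IV]{RY}. The first is It\^o's formula for a function of $W$ and of finitely many adapted $C^1$ processes. It requires two continuous derivatives in the Brownian variable and one in each of the others. The second is that, for progressively measurable integrands, $\int_0^tH_n\,\d W\to\int_0^tH\,\d W$ in probability if $\int_0^t|H_n-H|^2\,\d s\to0$ almost surely. Because $h$ has a corner in case (D), we need a slight extension of the first fact.

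\begin{lemma}[It\^o's formula with a right derivative]\label{lem:ito}
Let $F=F(\tau,w)$ be locally Lipschitz on $[0,\infty)\times\R$. Suppose that $\pd_wF$ and $\pd_w^2F$ exist and are continuous, and that $\pd_\tau^+F$ exists everywhere. Then, almost surely, for all $t\ge0$,
\[
F(\theta(t),W(t))=F(0,0)+\int_0^t\big(Z\,\pd_\tau^+F+\tfrac12\pd_w^2F\big)\,\d s+\int_0^t\pd_wF\,\d W,
\]
where the derivatives are evaluated at $(\theta(s),W(s))$.
\end{lemma}

\begin{proof}
The usual formula applies to $F^\ep(\tau,w)=\ep^{-1}\int_\tau^{\tau+\ep}F(r,w)\,\d r$. As $\ep\downarrow0$, the functions $F^\ep$, $\pd_\tau F^\ep$, $\pd_wF^\ep$, $\pd_w^2F^\ep$ converge to $F$, $\pd_\tau^+F$, $\pd_wF$, $\pd_w^2F$, pointwise and boundedly on compact sets. Up to time $t$, each path of $(\theta,W)$ stays in a compact set, so every term passes to the limit. Both sides of the resulting identity are continuous in $t$.
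\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $(v,p)$ from Lemma \ref{lem:det} and define $(u,q)$ by \eqref{eq:ansatz}. Write
\[
\Psi(\tau,w,\xi)=\Phi(w,Y(\tau,\xi)),\qquad X(t,\xi)=\Psi(\theta(t),W(t),\xi).
\]
By \eqref{eq:flow} and \eqref{eq:VY},
\begin{equation}\label{eq:Psi}
\pd_\tau\Psi=e^{aw}V,\qquad \pd_w\Psi=\sigma(\Psi).
\end{equation}
Substitute $x=\Phi(W(t),y)$, $\d y=Z(t)\,\d x$, in Lemma \ref{lem:det}. On each path, and for every bounded Borel function $f$, this gives
\begin{gather}
u(t,X)=V,\qquad \int fq\,\d x=\int f(X)\,q_0h\,\d\xi\qquad\text{for all }t,\label{eq:q}\\
\int fq^2\,\d x=Z\int f(X)\,q_0^2\chi\,\d\xi\qquad\text{if }\theta(t)\notin N,\label{eq:qq}
\end{gather}
with $V$, $h$ and $\chi$ evaluated at $\tau=\theta(t)$. As $\theta$ is strictly increasing, \eqref{eq:qq} excludes only countably many $t$ on each path. These times affect neither $\d t$-integrals nor It\^o integrals.

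\smallskip
{\it 1. Regularity.}
Both $u$ and $q$ are Borel functions of $x$ and of the continuous adapted process $(\theta,W)$, so they are progressively measurable. By Lemma \ref{lem:det}, $q(0)=q_0$, $q(t)\in L^1(\R)$ and $u(t,x)=\int_{-\infty}^xq(t,z)\,\d z$. Moreover $u$ is continuous in $(t,x)$, whence $q=\pd_xu\in C([0,T];H^{-1}_\loc(\R))$. By \eqref{eq:push},
\[
\|q(t)\|_{L^2}^2=Z(t)\,\|p(\theta(t),\dott)\|_{L^2}^2\le Z(t)\,\|q_0\|_{L^2}^2\qquad\text{for all }t.
\]
Since $Z$ is continuous and $\Ex Z(t)=e^{a^2t/2}$, parts (i) and (ii) of Definition \ref{def:weak} follow.

\smallskip
{\it 2. The equation.}
For $\varphi\in C_c^\infty(\R)$ consider the deterministic function
\[
F_\varphi(\tau,w)=\int\varphi(\Psi)\,q_0h\,\d\xi .
\]
By \eqref{eq:q}, $F_\varphi(\theta(t),W(t))=\int\varphi q(t)\,\d x$. Note that $\sigma\varphi'$ is again a test function. By \eqref{eq:h} and \eqref{eq:Psi}, the integrand is therefore Lipschitz on each bounded set of $(\tau,w)$, with constant $C(|q_0|+q_0^2)\in L^1(\R)$. So $F_\varphi$ is locally Lipschitz, and we may differentiate under the integral sign:
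\begin{gather*}
\pd_wF_\varphi=F_{\sigma\varphi'},\qquad \pd_w^2F_\varphi=F_{\sigma(\sigma\varphi')'},\\
\pd_\tau^+F_\varphi=e^{aw}\int\varphi'(\Psi)\,V\,q_0h\,\d\xi+\frac12\int\varphi(\Psi)\,q_0^2\chi\,\d\xi .
\end{gather*}
By \eqref{eq:q} with $f=\varphi'u(t,\dott)$ and \eqref{eq:qq} with $f=\varphi$,
\[
Z\,\pd_\tau^+F_\varphi(\theta,W)=\int\big(\varphi'uq+\tfrac12\varphi q^2\big)\,\d x\qquad\text{if }\theta(t)\notin N .
\]
Lemma \ref{lem:ito} now gives
\begin{multline}\label{eq:itoform}
\int\varphi\,\big(q(t)-q_0\big)\,\d x=\int_0^t\!\!\int\big(\varphi'uq+\tfrac12\varphi q^2\big)\,\d x\,\d s\\
+\int_0^t\!\!\int\sigma\varphi'q\,\d x\,\d W+\frac12\int_0^t\!\!\int\sigma(\sigma\varphi')'q\,\d x\,\d s .
\end{multline}
The same identity for the test function $\sigma\varphi'$ shows that $H=\int\sigma\varphi'q\,\d x$ is a continuous semimartingale, and that the last term of \eqref{eq:itoform} is $\frac12\langle H,W\rangle_t$. Thus the second line of \eqref{eq:itoform} is $\int_0^tH\circ\d W$, which proves \eqref{eq:weak}. So $(u,q)$ is a weak solution in both cases.

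\smallskip
{\it 3. Case {\rm(D)} is dissipative.}
By Lemma \ref{lem:det}(iv),
\[
q(t,x)\le\frac{2Z(t)}{\theta(t)}\qquad\text{for all }t>0,\ x\in\R,
\]
and the right-hand side is continuous on $(0,\infty)$.

\smallskip
{\it 4. Case {\rm(C)} is conservative.}
For $\varphi\in C_c^\infty([0,\infty)\times\R)$ put
\[
G_\varphi(t,\tau,w)=e^{-aw}\int\varphi(t,\Psi)\,q_0^2\,\d\xi .
\]
By \eqref{eq:Psi} and dominated convergence, $G_\varphi$ has the continuous derivatives
\begin{gather*}
\pd_tG_\varphi=G_{\pd_t\varphi},\qquad \pd_wG_\varphi=G_{L\varphi},\qquad \pd_w^2G_\varphi=G_{L^2\varphi},\\
\pd_\tau G_\varphi=\int(\pd_x\varphi)(t,\Psi)\,V\,q_0^2\,\d\xi .
\end{gather*}
Here $\chi=1$. So, if $\theta(t)\notin N$, then \eqref{eq:q} and \eqref{eq:qq} give, for every test function $\varphi$,
\[
G_\varphi(t,\theta,W)=\int\varphi q^2\,\d x,\qquad
Z\,\pd_\tau G_\varphi(t,\theta,W)=\int u\,(\pd_x\varphi)\,q^2\,\d x .
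\]
Choose $T$ with $\varphi(t,\dott)=0$ for $t\ge T$. It\^o's formula for $G_\varphi(t,\theta(t),W(t))$ on $[0,T]$ then reads
\[
0=G_\varphi(T,\theta(T),W(T))=\mathcal E(\varphi)\qquad\text{almost surely}.
\]
By Remark \ref{rem:tested}, this is \eqref{eq:cons}.
\end{proof}

\section{Relation to Solutions along Characteristics}\label{sec:rem}

We close by reading off some further features of the solutions of \cite{HKP} from \eqref{eq:ansatz}.

\begin{remark}[Characteristics and wave-breaking]
Lemma \ref{lem:ito} with $F=\Psi(\dott,\dott,\xi)$, together with \eqref{eq:Psi} and \eqref{eq:q}, gives
\[
\d X=u(t,X)\,\d t+\sigma(X)\circ\d W,\qquad X(0,\xi)=\xi .
\]
Along these curves $u=V$, and $q=Zq_0/h$ for a.e.\ $\xi$ with $h\neq0$. These are the formulas of \cite[Propositions 6.1 and 6.2]{HKP}. If $q_0(\xi)<0$, the wave breaks when the clock $\theta$ reaches the deterministic breaking time $-2/q_0(\xi)$.
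\end{remark}

\begin{remark}[Energy]
By \eqref{eq:qq}, the conservative solution satisfies $\|q(t)\|_{L^2}^2=Z(t)\|q_0\|_{L^2}^2$ for all but countably many $t$ on each path. Exceptional times do occur: if $\sigma=0$ and $q_0=-\one_{[0,1]}$, then $q(2)=0$ a.e. The dissipative solution satisfies, for all $t$,
\[
\|q(t)\|_{L^2}^2=Z(t)\int_{\{\theta(t)q_0>-2\}}q_0^2\,\d\xi .
\]

The dissipative solution also satisfies \eqref{eq:cons} with ``$\le$'' in place of ``$=$''. To see this, note that $\chi$ is non-increasing and right-continuous in $\tau$. Take a probability density $\rho\in C_c^\infty((0,1))$ and set $\chi_\ep(\tau,\xi)=\int\rho(r)\chi(\tau+\ep r,\xi)\,\d r$. Repeat Step 4 with $\varphi\ge0$ and with $q_0^2\chi_\ep$ in place of $q_0^2$. It\^o's formula acquires one more term, which is non-positive because $\pd_\tau\chi_\ep\le0$. Discard it and let $\ep\downarrow0$. Since $\chi_\ep\to\chi$ pointwise and boundedly, \eqref{eq:qq} gives $\mathcal E(\varphi)\ge0$.
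\end{remark}

\begin{remark}[Random data]
The proof also covers $\mathscr F_0$-measurable data $q_0$ with values in $L^1(\R)\cap L^2(\R)$ and $\Ex\|q_0\|_{L^2}^2<\infty$. Choose a representative of $q_0$ that is jointly measurable in $(\omega,\xi)$. Then $v$, $p$, $F_\varphi$ and $G_\varphi$ depend on an $\mathscr F_0$-measurable parameter, which It\^o's formula permits. The only expectation taken is in Step 1. There the independence of $W$ from $\mathscr F_0$ gives $\Ex\|q(t)\|_{L^2}^2\le e^{a^2t/2}\,\Ex\|q_0\|_{L^2}^2$.
\end{remark}

\end{document}
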